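\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\title[Word values with few prime divisors]{Finite groups in which the orders of word values have few prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Higman and Suzuki, a finite group whose elements all have prime power order involves boundedly many primes. Figueiredo and Shumyatsky reached the same conclusion for $G'$ when the hypothesis is imposed on the commutators of $G$ only.

\noindent We treat every multilinear commutator word $w$ and every number of primes. Suppose that the order of each $w$-value in a finite group $G$ has at most $k$ prime divisors. We prove that $|\pi(w(G))|\leqslant C_wk$ if $G$ is soluble, and that $|\pi(w(G))|\leqslant C_wk^3$ in general, where $C_w$ depends only on $w$. The first bound has the best possible order of growth.
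\end{abstract}

\maketitle

\section{Introduction}

Let $\pi(G)$ be the set of primes dividing the order of a finite group $G$, and suppose that no element order in $G$ has more than $k$ prime divisors. How large can $\pi(G)$ be? For $k=1$ the answer goes back to Higman \cite{higman} and Suzuki \cite{suzuki}. The general question is known as the $\rho$--$\sigma$ problem for element orders. For soluble groups Zhang \cite{zhang} found a quadratic bound and Keller \cite{keller} a linear one; Jabara and Keller \cite{jk} have recently obtained $(4+o(1))k$. For arbitrary groups Moret\'o \cite{moreto} gave the first polynomial bound, which Hung and Yang \cite{hy} improved to $210k^4$.

Figueiredo and Shumyatsky \cite{fs} asked what survives when only the commutators are restricted. They dealt with $k=1$ and proved, among other things, that $|\pi(G')|\leqslant3$ if $G$ is soluble. For general $k$ the hypothesis does not pass from commutators to the elements of $G'$. For example, let $C_2^3$ act through its seven nontrivial characters on seven groups of distinct odd prime orders. In the semidirect product the commutator subgroup is cyclic and involves seven primes, while no commutator involves more than six.

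Here we study the problem for all $k$ and all multilinear commutator words. These words are defined recursively. A variable is such a word of weight $1$. If $w_1,w_2$ are such words in disjoint variables, then so is $[w_1,w_2]$, and the weights add. Examples are the lower central words and the derived words $\delta_0=x$, $\delta_{j+1}=[\delta_j,\delta_j]$. We write $w(G)$ for the subgroup generated by the $w$-values in $G$, and $\sigma_w(G)$ for the largest number of distinct primes dividing the order of a $w$-value. Throughout, $k$ is a positive integer and $C_w$ denotes a constant depending only on $w$.

\begin{theorem}\label{main1}
Let $w$ be a multilinear commutator word and $G$ a finite soluble group with $\sigma_w(G)\leqslant k$. Then $|\pi(w(G))|\leqslant C_wk$.
\end{theorem}

By the rank of a group of Lie type we mean that of the ambient algebraic group.

\begin{theorem}\label{main2}
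Let $w$ be a multilinear commutator word and $G$ a finite group with $\sigma_w(G)\leqslant k$. Then
\begin{enumerate}
\item[(a)] all but at most $C_wk$ primes in $\pi(w(G))$ divide the order of a nonabelian composition factor of $G$;
\item[(b)] $|\pi(w(G))|\leqslant C_wrk$, provided that $r\geqslant1$ bounds the ranks of the composition factors of Lie type and the degrees of the alternating ones;
\item[(c)] $|\pi(w(G))|\leqslant C_wk^3$.
\end{enumerate}
\end{theorem}

Both results rest on a statement about a single automorphism, in which the constant is absolute. A subset $X$ of a group is commutator-closed if $[a,b]\in X$ for all $a,b\in X$.

\begin{theorem}\label{main3}
Let $x$ be a coprime automorphism of a finite soluble group $K$, and let $X$ be a normal commutator-closed subset of $K\langle x\rangle$ containing $x$. If the order of every element of $X\cap K$ has at most $k$ prime divisors, then $|\pi([K,x])|\leqslant1600k$.
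\end{theorem}

Nilpotent groups show that linear growth is optimal in Theorem \ref{main1}. The cubic bound in Theorem \ref{main2} has lower degree than the bound of \cite{hy}, even though the hypothesis is weaker. Alternating groups show that it cannot be made subquadratic; we do not determine the true exponent. We make no attempt to optimize constants, and for $w=[x,y]$ and $k=1$ the results of \cite{fs} are much more precise than ours.

Reducing to a group with a Sylow tower, and setting aside the small primes, are ideas taken from the work on element orders \cite{zhang,keller,jk}. The new difficulty is that the element to be constructed must remain a word value. In particular, a nonabelian Sylow subgroup cannot be replaced by its centre. We handle the abelian Sylow subgroups by lifting a commutator through the tower subject to linear conditions, and the nonabelian ones by averaging characters over random word values.

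\section{Preliminaries}

All groups are finite, modules are right modules, and $[a,b]=a^{-1}a^b$. The condition $\sigma_w(G)\leqslant k$ passes to sections of $G$. If $w$ has weight $j$, then every $\delta_j$-value is a $w$-value. The $\delta_j$-values form a normal commutator-closed set.

We collect the facts on coprime action that will be needed; see \cite[Chapters 5 and 6]{gor} and, for part (iv), \cite[III.13.5]{hup}.

\begin{lemma}\label{cc}
Let $A$ be a group of coprime automorphisms of a group $K$.
\begin{enumerate}
\item[(i)] $[K,A,A]=[K,A]$, and if $K$ is abelian, then $K=[K,A]\times C_K(A)$.
\item[(ii)] If $A$ centralizes all factors of a normal series of $K$, then $A=1$.
\item[(iii)] If $K$ is soluble, then it has a Sylow basis whose members are $A$-invariant.
\item[(iv)] Suppose that $K$ is a $p$-group, and that some $x\in A$ acts nontrivially on $K$ but trivially on each proper $A$-invariant subgroup. Then $K$ is elementary abelian or special, and $K/K'$ is an irreducible $A$-module.
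\end{enumerate}
\end{lemma}

The symbol $\E$ denotes expectation. Random elements of a group are uniform and independent, and a random $w$-value is the value of $w$ at random arguments. For a unitary representation $\rho$ of degree $d$ we give the $d\times d$ matrices the norm $\|\xi\|^2=d^{-1}\operatorname{tr}(\xi^*\xi)$. Conjugation by $\rho$ is then a unitary representation too.

The next lemma provides a probabilistic gap. Gaps of this kind for particular words, including $\delta_2$, were obtained in \cite{djmn}.

\begin{lemma}\label{gap}
Let $w$ be a multilinear commutator word of weight $m$, and let $C$ be a normal subgroup of $G$ not containing $w(G)$. Then a random $w$-value lies outside $C$ with probability at least $2^{-m}$.
\end{lemma}
\begin{proof}
Let $a$ be a random $w$-value. We show by induction on $m$ that
\begin{equation}\label{g1}
\E\re\chi(a)\leqslant(1-2^{1-m})\chi(1)
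\end{equation}
for every irreducible character $\chi$ of $G$ with $w(G)\not\leq\ker\chi$. The lemma follows on taking such a $\chi$ with $C\leq\ker\chi$.

The distribution of $a$ is invariant under conjugation, so the mean of $a$ is a scalar in each irreducible representation. Hence \eqref{g1} implies that, for every vector $\xi$ in a unitary $G$-module,
\begin{equation}\label{g2}
\E\|\xi a-\xi\|^2\geqslant2^{1-m}\,\E_{h\in w(G)}\|\xi h-\xi\|^2.
\end{equation}

The case $m=1$ of \eqref{g1} is clear. Let $w=[w_1,w_2]$ and $N_i=w_i(G)$, and let $\rho$ be a unitary representation affording $\chi$. We may assume that $\rho$ is faithful. For subgroups $L_1,L_2$ and random $h_i\in L_i$ put
\[
\Delta(L_1,L_2)=\E\|\rho(h_1)\rho(h_2)-\rho(h_2)\rho(h_1)\|^2=2-2\,\E\re\chi([h_1,h_2])/\chi(1).
\]
For fixed $h_1$, the mean over $h_2$ is twice the squared distance from $\rho(h_1)$ to the commutant of $\rho(L_2)$. So $\Delta$ is monotone in each argument. Applying \eqref{g2} for $w_1$ and for $w_2$ to the conjugation module, we get
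\[
2-2\,\E\re\chi(a)/\chi(1)\geqslant2^{2-m}\Delta(N_1,N_2).
\]
It remains to prove that $\Delta(N_1,N_2)\geqslant1$.

Set $M=[N_1,N_2]\neq1$, and suppose first that $N_1$ does not centralize $M$. The irreducible constituents $\theta$ of $\chi_{N_1}$ are conjugate in $G$, so $M$ acts by scalars in none of them. Thus $\langle\theta_M,\theta_M\rangle\leqslant\theta(1)^2/2$ by Clifford's theorem. The mean of $\theta([h,u])$ over $h\in N_1$ and $u\in M$ is $\langle\theta_M,\theta_M\rangle/\theta(1)$. Therefore $\Delta(N_1,N_2)\geqslant\Delta(N_1,M)\geqslant1$. The same holds if $N_2$ does not centralize $M$.

Otherwise $\chi_M$ is a sum of nontrivial linear characters $\lambda$. Each $\lambda([h_1,h_2])$ is a nontrivial bicharacter of $N_1\times N_2$, and so has mean at most $1/2$. Again $\Delta(N_1,N_2)\geqslant1$.
\end{proof}

In the following proof we extend words at their variables, a device used by Fern\'andez-Alcober and Morigi \cite{fm}.

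\begin{lemma}\label{top}
Let $w$ be a multilinear commutator word. If $G^{(s)}=1$ and $\sigma_w(G)\leqslant k$, then $|\pi(w(G))|\leqslant Ck$, where $C$ depends only on $w$ and $s$.
\end{lemma}
\begin{proof}
Let $m$ be the weight of $w$ and let $p\in\pi(w(G)/w(G)')$. By Lemma \ref{gap}, a random $w$-value has order divisible by $p$ with probability at least $2^{-m}$. Hence
\begin{equation}\label{t1}
|\pi(w(G)/w(G)')|\leqslant2^mk.
\end{equation}

Say that $w$ has level $i$ if its values lie in the $i$th derived subgroup of every group. Every word has level $0$. We prove the lemma for words of level $i$ by downward induction on $i$, the case $i\geqslant s$ being trivial. An extension of $w$ is a word obtained by substituting multilinear commutator words in disjoint variables for the variables of $w$. Its values are $w$-values. For normal subgroups $N_1,\dots,N_t,M$ and a multilinear commutator word $u$, the three subgroup lemma gives
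\begin{equation}\label{t2}
[u(N_1,\dots,N_t),M]\leq\prod_{l}u(N_1,\dots,[N_l,M],\dots,N_t).
\end{equation}

Suppose first that $w$ arises from a word $u$ by substituting $\delta_i$ for one variable. Apply \eqref{t2} to $u$ with $M=G^{(i)}\geq w(G)$. We see that $w(G)'$ lies in a product of verbal subgroups for the following extensions of $w$: either this $\delta_i$ is replaced by $\delta_{i+1}$, or a further variable of $u$ is replaced by $\delta_i$. All of them have level $i+1$, so induction and \eqref{t1} finish this case.

For an arbitrary $w$ of level $i$, \eqref{t2} shows that $w(G)'$ lies in a product of verbal subgroups for $m$ extensions of the kind just treated. Now use \eqref{t1} once more.
\end{proof}

The next observation says that a short linear combination of group elements which is nonzero on a certain subspace must have large rank.

\begin{lemma}\label{rigid}
Let $R$ and $S$ be abelian subgroups of a group $H$, where $R$ has prime exponent $r$. Let $V$ be an $H$-module over a field whose characteristic does not divide $|R||S|$, and let $\Lambda=\sum_{t=1}^{\ell}\alpha_tg_t$, where the $\alpha_t$ are scalars and each $g_t\in H$ normalizes both $R$ and $S$. Let $R_0\leq R$ normalize $S_0\leq S$, and let $W$ be an $R_0S_0$-submodule of $V$. If $[W,[S_0,R_0]]\Lambda\neq0$, then $\dim W\Lambda\geqslant\lfloor r/\ell\rfloor/\ell$.
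\end{lemma}
\begin{proof}
We may take the field to be algebraically closed. Then $[W,[S_0,R_0]]$ is the sum of the $S_0$-weight spaces of $W$ whose weights are not fixed by $R_0$. Choose a vector $u$ in one of them with $u\Lambda\ne0$, and an element $z\in R_0$ moving its weight. The vectors $u_i=uz^i$, $0\leqslant i<r$, lie in $W$ and have distinct $S_0$-weights. We have
\[
u_i\Lambda=\sum_t\alpha_t\,ug_t\,(z^{g_t})^i,\qquad z^{g_t}\in R.
\]
Project onto an $R$-weight space in which $u\Lambda$ has a nonzero component. The result is a sequence $\sum_tv_t\zeta_t^i$, with vectors $v_t$ and nonzero scalars $\zeta_t$, which is nonzero at $i=0$. Such a sequence cannot have $\ell$ consecutive zeros. So at least $\lfloor r/\ell\rfloor$ of the vectors $u_i\Lambda$ are nonzero.

Given $t$ and a weight $\mu$ of $S$, there is at most one $i$ for which $u_ig_t$ has a nonzero $\mu$-component, since $\mu$ and $g_t$ determine the $S_0$-weight of $u_i$. Hence $\mu$ occurs in at most $\ell$ of the vectors $u_i\Lambda$. Now select a nonzero $u_i\Lambda$ and a weight occurring in it, discard all vectors in which that weight occurs, and repeat. The selected vectors are linearly independent, and there are at least $\lfloor r/\ell\rfloor/\ell$ of them.
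\end{proof}

Two lemmas will be needed for the nonabelian Sylow subgroups.

\begin{lemma}\label{weil}
Let a $p'$-group $T$ act on an extraspecial $p$-group $P$, centralizing $Z=Z(P)$, and put $V=P/Z$. Suppose that $a,b\in T$ satisfy $\dim C_V(a)+\dim C_V(b)<\frac12\dim V$. Then, for random $u,v\in P$, the order of $[a^u,b^v]$ is divisible by $p$ with probability at least $1/4$.
\end{lemma}
\begin{proof}
A faithful irreducible character of $P$ has degree $d=|V|^{1/2}$ and vanishes off $Z$. It is therefore $T$-invariant and extends to a character $\chi$ of $PT$. Let $\rho$ be a unitary representation affording $\chi$, and let $\lambda$ be its central character on $Z$. As $t$ runs over a transversal of $Z$ in $P$, the matrices $\rho(t)$ form an orthonormal basis.

Let $g\in T$ and $t\in P$. If $tZ\in[V,g]$, then $gt$ is conjugate to an element of $gZ$. If not, then $t$ does not centralize $C_P(g)$, because $[V,g]=C_V(g)^\perp$ for the commutator form. In that case $gt$ is conjugate to $gtz$ with $1\ne z\in Z$, and $\chi(gt)=0$. By Parseval's identity,
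\begin{equation}\label{w1}
|\chi(gt)|^2=|C_V(g)|\ \text{ if }tZ\in[V,g],\qquad\chi(gt)=0\ \text{ otherwise}.
\end{equation}

Write $\rho(a)=\sum\alpha_t\rho(t)$ and $\rho(b)=\sum\beta_s\rho(s)$. By \eqref{w1}, the numbers $|\alpha_t|^2$ and $|\beta_s|^2$ form the uniform distributions on $[V,a]$ and $[V,b]$. Moreover $\rho(a^u)=\sum\alpha_t\lambda([t,u])\rho(t)$, and similarly for $b^v$. Averaging over $u$ and $v$ removes the off-diagonal terms and leaves
\[
\E\,\chi([a^u,b^v])=d\sum_{t,s}|\alpha_t|^2|\beta_s|^2\lambda([t,s])=d\,p^{-e},
\]
where $e$ is the rank of the commutator form on $[V,a]\times[V,b]$. By hypothesis $e>\frac12\dim V$, so the mean is at most $1/2$ in absolute value.

All these commutators lie in $cP$, where $c=[a,b]$. By \eqref{w1}, $|\chi|\leqslant|\chi(c)|$ on this coset, and $|\chi(c)|\geqslant1$. The $p'$-elements of $cP$ are conjugate to $c$. So if $\tau$ is the probability that $[a^u,b^v]$ is a $p'$-element, then $(2\tau-1)|\chi(c)|\leqslant1/2$. Thus $\tau\leqslant3/4$.
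\end{proof}

\begin{lemma}\label{fix}
Let $x$ be a coprime automorphism of a soluble group $K=[K,x]$, and assume that $\sum_{q\in\pi(K)}1/q\leqslant1/100$. Let $V$ be a module for $L=K\langle x\rangle$ over $\mathbb F_p$, where $p\nmid|L|$, such that $C_V(K)=0$. Then $a=[x^g,x^h]$, with random $g,h\in K$, satisfies $\E\dim C_V(a)\leqslant\frac3{100}\dim V$.
\end{lemma}
\begin{proof}
Let $\chi$ be an irreducible character of $L$ with $K\not\leq\ker\chi$. If $\chi_K$ is reducible, then $\chi$ is induced from a proper normal subgroup containing $K$, and $\chi(x)=0$. Otherwise $|\chi(x)|$ is the degree of the Glauberman correspondent of $\chi_K$ \cite[Theorems 13.6 and 13.14]{isaacs}. This degree divides $\chi(1)$; see \cite[Problem 13.2]{isaacs} for soluble groups, or \cite{geck} in general. It is not equal to $\chi(1)$, as otherwise $x$ would act as a scalar and $K=[K,x]\leq\ker\chi$. In all cases $|\chi(x)|\leqslant\chi(1)/100$. Consequently, in any unitary $L$-module the operator $\E_h\,x^h$ has norm at most $1/100$ on the orthogonal complement of the $K$-fixed vectors.

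Apply this to the conjugation module of a unitary representation $\rho$ affording $\chi$, and to the unit vector $\xi=\rho(x^g)$. The projection of $\xi$ onto the $K$-fixed vectors is the scalar matrix $\chi(x)/\chi(1)$. Since $\chi(a)/\chi(1)$ is the inner product of $\xi^{x^h}$ and $\xi$, we get
\begin{equation}\label{f1}
|\E\chi(a)|\leqslant(10^{-4}+10^{-2})\chi(1)\leqslant\chi(1)/50.
\end{equation}

Let $\psi$ be the Brauer character of $V$, which is an ordinary character of $L$. Then $\dim C_V(a)$ is the average of $\psi(a^m)$ over $1\leqslant m\leqslant|K|$. If $m$ is prime to $|K|$, the function $u\mapsto\psi(u^m)$ on $K$ is the restriction of a Galois conjugate of $\psi$, and \eqref{f1} applies to all constituents of that conjugate. The other values of $m$ make up a proportion at most $1/100$. The result follows.
\end{proof}

Our towers will be of the following kind.

\begin{definition}
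Let $x$ be an element of a group. A sequence of subgroups $(P_1,\dots,P_n)$ is an \emph{$x$-chain} if
\begin{enumerate}
\item $P_i$ is a $p_i$-group, where the primes $p_i$ are distinct and do not divide the order of $x$;
\item $P_i$ normalizes $P_j$ whenever $i<j$;
\item $x$ normalizes each $P_i$ and centralizes none of them.
\end{enumerate}
Put $K_i=P_1\cdots P_{i-1}$ and $L_i=K_i\langle x\rangle$. The chain is \emph{minimal} if, for each $i$, the element $x$ centralizes every proper $L_i$-invariant subgroup of $P_i$.
\end{definition}

A subsequence of an $x$-chain is an $x$-chain. Any $x$-chain can be made minimal by shrinking $P_1,P_2,\dots$ in turn.

\begin{lemma}\label{minimal}
In a minimal $x$-chain each $P_i$ is elementary abelian or special, $P_i/P_i'$ is an irreducible $L_i$-module, and $L_i$ centralizes $P_i'$. Moreover $K_i=[K_i,x]$ for all $i\leqslant n+1$.
\end{lemma}
\begin{proof}
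The first two statements come from Lemma \ref{cc}(iv). The subgroup $[K_{i+1},x]\cap P_i$ is $L_i$-invariant and contains $[P_i,x]$, so it equals $P_i$. By induction $K_i=[K_i,x]$. Hence $L_i$ is generated by conjugates of $x$, and these centralize $P_i'$.
\end{proof}

\begin{lemma}\label{exist}
Let $x$ be a coprime automorphism of a soluble group $K=[K,x]$. Then there is an $x$-chain of subgroups of $K$ involving every prime in $\pi(K)$.
\end{lemma}
\begin{proof}
Fix a Sylow basis $\{Q_p\}$ of $K$ with $x$-invariant members, and a chief series of $L=K\langle x\rangle$ through $K$. The conjugates of $x$ generate $L$, so a factor of the series is central if and only if $x$ centralizes it. Each $p\in\pi(K)$ has a noncentral $p$-factor. Indeed, otherwise $K$ is $p$-nilpotent and $x$ centralizes $K/O_{p'}(K)$, contrary to $K=[K,x]$.

Let $M(p)$ be the smallest term of the series whose top factor is a noncentral $p$-group, and put $P_p=Q_p\cap M(p)$. Then $x$ normalizes $P_p$ and acts nontrivially on it. If $M(q)<M(p)$, then all $p$-factors below $M(q)$ are central, so $M(q)$ is $p$-nilpotent. Therefore $P_q=Q_pQ_q\cap O_{p'}(M(q))$, and this is normalized by $Q_p$. Now arrange the $P_p$ in decreasing order of $M(p)$.
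\end{proof}

\section{Soluble groups}

Until Theorem \ref{main3} is proved, $x$, $K$, $X$ and $k$ are as in that theorem, and all $x$-chains consist of subgroups of $K$. Abelian sections are written additively when convenient.

\begin{lemma}\label{absec}
If $A$ is an abelian $x$-invariant section of $K$, then $|\pi([A,x])|\leqslant k$.
\end{lemma}
\begin{proof}
For $g\in A$ we have $[x^g,x]=-g(x-1)^2$. Thus every element of $[A,x,x]=[A,x]$ is the image of an element of $X\cap K$. The order of one of these elements is divisible by all primes in $\pi([A,x])$.
\end{proof}

\begin{proposition}\label{abelian}
Let $(V_1,\dots,V_n)$ be an $x$-chain of abelian groups with $p_i>100k$ for all $i$. Then $n\leqslant4k$.
\end{proposition}
\begin{proof}
We may assume that the chain is minimal, so that $V_i$ is an irreducible $L_i$-module. Define the depth $d(i)$ to be $0$ if $K_i$ centralizes $V_i$, and otherwise put
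\[
d(i)=1+\max\{d(h)\mid h<i,\ [V_i,V_h]\neq1\}.
\]
Members of equal depth commute, and $V_h$ normalizes $V_i$ whenever $d(h)\leqslant d(i)$. By Lemma \ref{absec}, each depth occurs at most $k$ times. Suppose that $n>4k$. Then there is a set $I$ of $k+1$ indices whose depths are at least $2$ and all of the same parity. We will find an element of $X\cap K$ whose order is divisible by $p_i$ for every $i\in I$.

If $d(i)\geqslant1$, choose $s(i)$ of depth $d(i)-1$ such that $V_{s(i)}$ does not centralize $V_i$. The subgroup $[V_i,V_{s(i)}]$ is normalized by $x$ and by the members of depth less than $d(i)$, and the other members of $K_i$ centralize $V_i$. Hence $[V_i,V_{s(i)}]=V_i$. For $i\in I$ put $S_i=V_{s(i)}$ and $R_i=V_{s(s(i))}$, and let $V_i^*$ be the dual module of $V_i$. For an element $c$ normalizing $R_i$, $S_i$ and $V_i$ define
\[
U_i(c)=\bigl[C_{V_i^*}(c),[C_{S_i}(c),C_{R_i}(c)]\bigr].
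\]
Note that $U_i(1)=V_i^*$.

Let $d\geqslant2$ have the chosen parity, and let $H_d$ be the product of the $V_i$ with $i\in I$ and $d(i)<d$. These members have depth at most $d-2$, so $H_d\langle x\rangle$ normalizes $R_i$, $S_i$ and $V_i$ whenever $i\in I$ and $d(i)\geqslant d$. By induction on $d$ we construct $H_d$-conjugates $y,z$ of $x$ such that $c=[y,z]\in H_d$ and $\Lambda=(z^{-1}-1)(y^{-1}-1)$ satisfy:
\begin{enumerate}
\item[(A)] $p_i$ divides the order of $c$, if $i\in I$ and $d(i)<d$;
\item[(B)] $U_i(c)\Lambda\neq0$, if $i\in I$ and $d(i)\geqslant d$.
\end{enumerate}
Since $c\in X\cap K$, condition (A) for large $d$ will be the required contradiction.

For the first value of $d$ take $y=z=x$. Condition (B) holds because $x$ acts nontrivially and coprimely on $V_i^*$. Now let $y,z$ be given for $d$. Put $J=\{i\in I\mid d(i)=d\}$ and $A=\prod_{i\in J}V_i$. If $J$ is empty, the same $y,z$ serve for $d+2$, so assume that it is not.

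\textbf{Step 1.} We first find many lifts of $c$. For $a,b\in A$ we have $[y^a,z^b]=c\,\varphi(a,b)$, where $\varphi\colon A\times A\to A$ is a homomorphism. A direct calculation gives
\[
\varphi(a,a)=a(1-c),\qquad\varphi(a,0)=a(1-y)(z-c).
\]
So the image of $\varphi$ contains both $A(1-c)$ and $A(1-y)(z-1)$. For $i\in J$ let $E_i$ be the intersection of this image with $C_{V_i}(c)$. As $V_i=C_{V_i}(c)\oplus V_i(1-c)$, the subspace $E_i$ contains the projection of $V_i(1-y)(z-1)$ onto $C_{V_i}(c)$. Passing to transposes, we see that this projection has the same dimension as $C_{V_i^*}(c)\Lambda$. By (B) and Lemma \ref{rigid} with $\ell=4$,
\begin{equation}\label{a1}
\dim E_i\geqslant\lfloor100k/4\rfloor/4>6k.
\end{equation}

Set $E=\prod_{i\in J}E_i$ and choose homomorphisms $\alpha,\beta\colon E\to A$ with $\varphi(\alpha(e),\beta(e))=e$. For $e\in E$ put
\[
y_e=y^{\alpha(e)},\qquad z_e=z^{\beta(e)},\qquad\Lambda_e=(z_e^{-1}-1)(y_e^{-1}-1).
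\]
Then $[y_e,z_e]=ce$, where $c$ and $e$ commute and have coprime orders. Hence (A) holds for $d+2$ as soon as every component $e_i\in E_i$ of $e$ is nonzero.

\textbf{Step 2.} Next we show that (B) can be preserved for a given $l\in I$ with $d(l)>d$ by imposing six linear conditions on each $e_i$. The abelian group $E$ acts on $C_{V_l^*}(c)$, $C_{S_l}(c)$ and $C_{R_l}(c)$, in each case coprimely or trivially. So these groups are sums of irreducible $E$-submodules. It follows that $U_l(c)$ is spanned by vectors $u=[f,[s,r]]$, where $f$, $s$ and $r$ lie in irreducible submodules of the respective groups. By (B) we can choose such a vector with $u\Lambda\ne0$. Since $E$ induces a cyclic group on each irreducible submodule, requiring $e$ to centralize $f$, $s$ and $r$ amounts to at most three linear conditions on each $e_i$. When they hold, $u\in U_l(ce)$.

Write $V_l^*$ as a direct sum of irreducible $A$-submodules, and choose a summand $Y$ in which $u\Lambda$ has a nonzero component. There are homomorphisms $t_1,t_2,t_3\colon E\to A$ such that
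\[
\Lambda_e=z^{-1}y^{-1}t_1(e)-z^{-1}t_2(e)-y^{-1}t_3(e)+1.
\]
Requiring $t_1(e)$, $t_2(e)$ and $t_3(e)$ to centralize $Y$ amounts to at most three more linear conditions on each $e_i$. When they hold, $u\Lambda_e$ and $u\Lambda$ have the same component in $Y$. Thus the six conditions together ensure that $U_l(ce)\Lambda_e\neq0$.

There are at most $k$ indices $l$ to consider. By \eqref{a1}, each $E_i$ contains a nonzero $e_i$ satisfying all the conditions. The corresponding $y_e,z_e$ satisfy (A) and (B) for $d+2$, and the proof is complete.
\end{proof}

\begin{proposition}\label{nonabelian}
Let $(P_1,\dots,P_n)$ be a minimal $x$-chain with $p_i>100n$ for all $i$. Then at most $25k$ of its members are nonabelian.
\end{proposition}
\begin{proof}
Put $H=P_1\cdots P_n$. By Lemma \ref{minimal}, $H=[H,x]$. If $K_i$ centralizes $P_i/P_i'$, then $p_i$ divides $|H/H'|$. By Lemma \ref{absec} this happens for at most $k$ indices $i$.

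Let $g,h,g',h'$ be random elements of $H$, and put $a=[x^g,x^h]$ and $b=[x^{g'},x^{h'}]$. The elements $a$, $b$ and $[a,b]$ lie in $X\cap K$, so their orders involve at most $3k$ primes altogether. It therefore suffices to prove the following: if $P_i$ is nonabelian and $K_i$ does not centralize $V=P_i/P_i'$, then $p_i$ is one of these primes with probability at least $1/8$.

By Lemma \ref{minimal}, $V$ is an irreducible $L_i$-module, so $C_V(K_i)=0$. Let $Y$ be a maximal subgroup of $P_i'$. It is central in $P_iL_i$, and the irreducibility of $V$ implies that $P=P_i/Y$ is extraspecial. Both $PL_i$ and $L_i$ are quotients of $H\langle x\rangle$. Let $a_1,b_1$ be the images of $a,b$ in $PL_i$, and $a_0,b_0$ their images in $L_i$.

By Lemma \ref{fix} and Markov's inequality, with probability at least $1/2$ both $C_V(a_0)$ and $C_V(b_0)$ have dimension less than $\frac14\dim V$. Suppose that this occurs, and condition on the $P$-conjugacy classes of $a_1$ and $b_1$. These two elements are then independent and uniform in their classes. If one of them has order divisible by $p_i$, there is nothing to prove. Otherwise the classes are $a_0^P$ and $b_0^P$. By Lemma \ref{weil}, $p_i$ then divides the order of $[a_1,b_1]$ with probability at least $1/4$.
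\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $K=[K,x]$. At most $1500k$ primes are less than or equal to $3000k$. So if the theorem is false, Lemma \ref{exist} provides an $x$-chain of length $30k$ with all $p_i>3000k$, and we may take it to be minimal. By Proposition \ref{nonabelian}, at least $5k$ of its members are abelian. They form an $x$-chain, contrary to Proposition \ref{abelian}.
\end{proof}

To apply Theorem \ref{main3} we need one word value that acts nontrivially on many Sylow subgroups. In the next lemma $G$ may be insoluble.

\begin{lemma}\label{act}
Let $\sigma_{\delta_j}(G)\leqslant k$. Let $R$ be a soluble subgroup of $G$ with a Sylow basis $\{R_p\}$, and let $D\leq G$ normalize every $R_p$. Then $[R_p,D^{(j)}]\neq1$ for at most $2^{2^j}\cdot1601k$ primes $p$.
\end{lemma}
\begin{proof}
Let $n$ be the number of such primes. Apply Lemma \ref{gap} to the normal subgroups $C_D(R_p)$ of $D$. We obtain a $\delta_j$-value $x\in D$ that acts nontrivially on at least $2^{-2^j}n$ of the $R_p$. At most $k$ primes divide the order of $x$. Let $K$ be the product of the $R_p$ for the other primes, and let $X$ be the set of $\delta_j$-values of $G$ lying in $K\langle x\rangle$. Theorem \ref{main3} gives $2^{-2^j}n-k\leqslant|\pi([K,x])|\leqslant1600k$.
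\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $j$ be the weight of $w$, and put $N=G^{(j)}\leq w(G)$ and $R=N'$. Let $D$ be the normalizer in $G$ of a Sylow basis $\{R_p\}$ of $R$. The Frattini argument gives $G=RD$, whence $N=N'D^{(j)}$. As $N$ is soluble, it is the normal closure of $D^{(j)}$ in $N$.

Lemma \ref{top} bounds $|\pi(w(G)/R)|$. Let $p$ be any other prime in $\pi(w(G))$. Then $p$ divides $|N|$ but not $|N/N'|$, so $N$ is not $p$-nilpotent. Hence $N$ has a noncentral $p$-chief factor below $R$. This factor is covered by $R_p$ and is not centralized by $D^{(j)}$. Thus $[R_p,D^{(j)}]\ne1$, and Lemma \ref{act} completes the proof.
\end{proof}

\section{Insoluble groups}

In this section we use the classification of finite simple groups. In particular, the outer automorphism group of a nonabelian simple group has derived length at most $3$. Also, every element of a nonabelian simple group is a commutator \cite{lost}, and therefore a $w$-value for each multilinear commutator word $w$.

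\begin{lemma}\label{tori}
There is an absolute constant $C_0$ with the following property. If $S$ is a simple group of Lie type of rank $r$, then the primes in $\pi(S)$ exceeding $\max\{7,r+1\}$ can be partitioned into at most $C_0r$ sets $\tau$, for each of which $S$ has a nilpotent Hall $\tau$-subgroup.
\end{lemma}
\begin{proof}
The defining characteristic forms a set by itself. The other primes in question divide the order of neither the Weyl group nor the centre of the simply connected group. By \cite{bm} (see also \cite[Section 25]{mt}), the corresponding Sylow subgroups lie in maximal tori. This settles the exceptional groups, which have boundedly many classes of maximal tori. If $S$ is classical over $\mathbb F_q$, group the primes $p$ according to the multiplicative order $e\leqslant2r+2$ of $q$ modulo $p$. By the same references, a Sylow $\Phi_e$-torus contains a Sylow $p$-subgroup for every $p$ in the corresponding set.
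\end{proof}

\begin{lemma}\label{rank}
Let $S$ be a nonabelian simple group with $\sigma_w(S)\leqslant k$. If $S$ is of Lie type, then its rank is less than $(k+8)^2$. If $S$ is alternating, then its degree is $O(k^3)$.
\end{lemma}
\begin{proof}
An alternating group whose degree is at least the sum of the first $k+1$ odd primes has an element whose order involves $k+1$ primes. That sum is $O(k^2\log(2k))$.

A group of Lie type of rank $r>8$ has a section $PSL(m,q)$ with $m\geqslant r/2$. If $r\geqslant(k+8)^2$, then $m\geqslant7+8+\dots+(k+7)$. For $7\leqslant i\leqslant k+7$, Zsigmondy's theorem gives a prime $\ell_i$ modulo which $q$ has order $i$. A block diagonal matrix with blocks of size $i$ and order $\ell_i$ yields an element of $PSL(m,q)$ of order $\prod\ell_i$. This involves $k+1$ primes, a contradiction.
\end{proof}

\begin{lemma}\label{frattini}
Let $1=M_0<\dots<M_t=J$ be a series of normal subgroups of $G$. For each $i$ let $\tau_i$ be a set of primes such that $M_i/M_{i-1}$ has a nilpotent Hall $\tau_i$-subgroup. Then $G$ has a subgroup $B$ such that $G=JB$, the group $B\cap J$ is soluble, and the image of $B\cap M_i$ in $M_i/M_{i-1}$ contains a Hall $\tau_i$-subgroup of that factor for every $i$.
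\end{lemma}
\begin{proof}
Choose $B$ minimal subject to the first and last conditions, and put $B_i=B\cap M_i$. By Wielandt's theorem \cite{wielandt}, the Hall $\tau_i$-subgroups of $B_i/B_{i-1}$ are nilpotent and conjugate. Let $A/B_{i-1}$ be one of them. Then $B=B_iN_B(A)$, so $N_B(A)$ satisfies the same two conditions. Hence $A$ is normal in $B$.

If $P/A$ is a Sylow subgroup of $B_i/A$, then $B=B_iN_B(P)$, and in the same way $P$ is normal in $B$. Therefore $B_i/A$ is nilpotent. It follows that $B_t=B\cap J$ is soluble.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $j$ be the weight of $w$ and put $N=G^{(j)}$. Let $r\geqslant1$ bound the ranks of the composition factors of Lie type, and let $m$ bound the degrees of the alternating ones. Call a prime large if it exceeds $\max\{71,m,r+1\}$. A nonabelian composition factor whose order is divisible by a large prime is of Lie type.

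Let $J$ be the intersection of $N'$ with the centralizers in $N$ of all those chief factors of $N$ which are nonabelian simple groups. Then $J$ is normal in $G$ and has the following properties.
\begin{enumerate}
\item[(i)] No chief factor of $N$ below $J$ is a nonabelian simple group.
\item[(ii)] $J$ lies in every maximal normal subgroup of $N$.
\item[(iii)] $N^{(3)}J/J$ is a direct product of nonabelian simple groups.
\end{enumerate}
The first two are immediate. For the third, note that $N/J$ is a subdirect product of $N/N'$ and almost simple groups. So $N^{(3)}J/J$ is a subdirect product of their socles.

Fix a series $1=M_0<\dots<M_t=J$ of chief factors of $G$. We cover $\pi(w(G))$ by four sets. Let $\pi_1=\pi(w(G)/N^{(3)})$ and $\pi_2=\pi(N^{(3)}J/J)$. Let $\pi_3$ consist of the primes dividing the order of some nonabelian factor $M_i/M_{i-1}$, and let $\pi_4$ consist of the remaining primes.

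By Lemma \ref{top}, $|\pi_1|\leqslant C_wk$.

Assign each large prime of $\pi_2$ to one simple direct factor of $N^{(3)}J/J$ whose order it divides. By Lemma \ref{tori}, each factor has an element whose order involves a proportion at least $1/(C_0r)$ of the primes assigned to it. The product of these elements is a $w$-value of $N^{(3)}J/J$. Hence $\pi_2$ contains at most $C_0rk$ large primes.

Likewise, assign each large prime of $\pi_3$ to one nonabelian factor $M_i/M_{i-1}$ whose order it divides. By Lemma \ref{tori}, we can select a set $\tau_i$ containing a proportion at least $1/(C_0r)$ of the primes assigned to this factor, such that the factor has a nilpotent Hall $\tau_i$-subgroup. Let $\tau$ be the union of these sets. For the abelian factors put $\tau_i=\pi(M_i/M_{i-1})$.

Take $B$ as in Lemma \ref{frattini}, put $R=B\cap J$, and let $D$ be the normalizer in $B$ of a Sylow basis $\{R_p\}$ of $R$. Then $G=JD$, and so $N=JD^{(j)}$. By (ii), the normal closure of $D^{(j)}$ in $N$ is $N$. For $p\in\tau_i$, the image of $R_p\cap M_i$ is a Sylow $p$-subgroup of $M_i/M_{i-1}$. We claim that
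\begin{equation}\label{i1}
[R_p,D^{(j)}]\neq1\qquad\text{for all }p\in\tau\cup\pi_4.
\end{equation}

If $p\in\pi_4$, then $p$ divides $|N|$ but not $|N/J|$, so $N$ is not $p$-nilpotent. All factors $M_i/M_{i-1}$ of order divisible by $p$ are $p$-groups, and one of them is therefore not centralized by $N$. It is not centralized by $D^{(j)}$ either, which gives \eqref{i1}.

Now let $p\in\tau_i$, where $M_i/M_{i-1}$ is nonabelian. By (i), $N$ permutes the simple direct factors of $M_i/M_{i-1}$ nontrivially. Hence so does $D^{(j)}$. A Sylow $p$-subgroup of $M_i/M_{i-1}$ meets each of these direct factors nontrivially, so $D^{(j)}$ cannot centralize it. This proves \eqref{i1}.

Lemma \ref{act} now gives $|\tau\cup\pi_4|\leqslant C_wk$. In particular, $\pi_3$ contains at most $C_0C_wrk$ large primes. A prime of $\pi(w(G))$ that divides the order of no nonabelian composition factor lies in $\pi_1\cup\pi_4$, and this proves (a). Adding up the estimates and enlarging $C_w$, we obtain
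\[
|\pi(w(G))|\leqslant C_wrk+\max\{71,m,r+1\}.
\]
This yields (b). By Lemma \ref{rank} we may take $r=(k+8)^2$ and $m=O(k^3)$, and (c) follows.
\end{proof}

\end{document}
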